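\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Or}{\mathscr O}
\newcommand{\m}{\mathfrak m}
\newcommand{\rb}{\overline r}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Sel}{Sel}
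\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of modularity lifting]{A short proof of modularity
lifting for Galois representations of unitary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guerberoff's modularity lifting theorem for
conjugate self-dual Galois representations in the Fontaine--Laffaille range,
and of the $R^{\mathrm{red}}=\T$ theorem behind it. The argument is of
Taylor--Wiles type and keeps Taylor's comparison of two inertial types. It
patches one sequence of modules over unframed deformation rings, uses
representations of $p$-adic groups only in characteristic zero, and
establishes the necessary local geometry directly.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Introduction}

Our purpose is to simplify the proof of the modularity lifting theorem of
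Guerberoff \cite{Gue}. That theorem removed a square integrability hypothesis
from the results of Clozel, Harris and Taylor \cite{CHT} and of Taylor
\cite{Tay}, by means of Labesse's base change for unitary groups \cite{Lab}.

The proof in \cite{Gue} follows the method of Taylor and Wiles \cite{TW}, as
developed by Diamond \cite{Dia}, Fujiwara, Kisin \cite{Kis} and Taylor
\cite{Tay}. Global deformations are framed at each bad place. A space of
forms at Taylor--Wiles level is identified integrally with the space at the
original level. Two systems, one for each of two inertial types, are patched
compatibly. They are then compared using the structure of two local lifting
rings and of their completed tensor products. Later generalizations and
expositions, such as \cite{Tho,ACC,MT,Gee}, follow essentially the same plan.
We change it in four places.
\begin{enumerate}[(1)]
\item \emph{There are no framings.} After the usual base change the residual
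representation is trivial at the bad places. Any matrix representative of
the universal deformation then gives a presentation over the local matrix
entries with the right number of variables (Proposition~\ref{TWprimes}). At
$\ell$ only the dimension of a tangent space is needed.
\item \emph{There is no integral comparison of levels.} It is enough that the
Taylor--Wiles modules be non-zero and of bounded rank, and that their
coinvariants carry no new eigenvalues. All this is visible in characteristic
zero. Lemma~\ref{TWlocal} thus replaces Section~1 of \cite{Gue}, with its use
of mod $\ell$ representations of $p$-adic groups.
\item \emph{There is one Taylor--Wiles system.} We impose no deformation
condition at the bad places, and the two inertial types are two quotients of
one module. Patching amounts to extracting a convergent subsequence of
matrices.
\item \emph{The local geometry is treated directly, at all bad places at
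once.} Irreducibility comes from one explicit parametrization, in place of a
proof that the generic fibre is smooth and connected. The other facts come
from one block decomposition. No completed tensor products occur.
\end{enumerate}

The idea of comparing the two types is Taylor's, and the conclusions of
Lemmas~\ref{fibre} and~\ref{irred} are essentially those of
\cite[Proposition~3.1]{Tay}. Our dimension count for pairs of matrices is the
one in Helm's argument \cite[Theorem~2.5]{Sho}. Points at which Frobenius
separates the Jordan blocks of inertia are also exploited in \cite{Tay,Sho},
and several types are patched at once in the theory of patching functors
(see \cite{Sho}). The depth argument goes back to Diamond and Fujiwara. The
choice of Taylor--Wiles places is that of \cite[\S2.5]{CHT}, and
Lemma~\ref{cusp} and Section~4 follow \cite{Gue}. We include all these
arguments, and use no result of \cite{Gue} or \cite{Tay}. Apart from
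classical material, we quote the existence of Galois representations, base
change, and the Fontaine--Laffaille tangent space. The earlier proofs quote
these as well.

Section 1 contains the local results, and Section 2 recalls automorphic forms
on definite unitary groups. In Section 3 we prove that
$R^{\mathrm{red}}=\T$, and recover \cite[Theorem~3.4]{Gue} together with its
assertion about the sign. In Section 4 we deduce the following statement,
which is \cite[Theorem~4.1]{Gue}.

\begin{thm*}
Let $F$ be a totally imaginary quadratic extension of a totally real field
$F^+$, let $n\geq1$, and let $\ell>n$ be a prime unramified in $F$. Let
$r:\Gal(\overline F/F)\to\GL_n(\Ql)$ be continuous and irreducible, with
semisimplified reduction $\rb$. Assume the following.
\begin{enumerate}[(i)]
\item $r^c\cong r^\vee(1-n)$.
\item Only finitely many places ramify in $r$.
\item $r$ is crystalline at the places above $\ell$.
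\item There is $\mathbf a\in(\Z^{n,+})^{\Hom(F,\Ql)}$ such that, for every
$\tau:F\hookrightarrow\Ql$,
\[ a_{\tau c,i}=-a_{\tau,n+1-i},\qquad
   \HT_\tau(r)=\{j-n-a_{\tau,j}\}_{j=1}^n, \]
and one of $a_\tau$, $a_{\tau c}$ has all its entries in $[0,\ell-1-n]$.
\item $F(\zeta_\ell)\not\subset\overline F^{\ker\ad\rb}$.
\item $\rb(\Gal(\overline F/F(\zeta_\ell)))$ is big.
\item $\rb$ is irreducible, and $\rb\cong\rb_{\ell,\iota}(\Pi)$ for some
$\iota:\Ql\cong\C$ and some conjugate self-dual cuspidal representation $\Pi$
of $\GL_n(\A_F)$, cohomological of weight $\mathbf a$ and unramified above
$\ell$.
\end{enumerate}
Then $r$ is automorphic of weight $\mathbf a$ and level prime to $\ell$.
\end{thm*}

Hypotheses (iii) and (iv) enter only through Theorem~\ref{FL}. Hypothesis (v)
forces $\ell$ to be odd, and supplies a place where the level can be shrunk
without creating deformations. Bigness is used only in
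Proposition~\ref{TWprimes}. The inequality $\ell>n$ provides $n$ distinct
$\ell$-th roots of unity and an integral logarithm for unipotent matrices.

\section{Notation and quoted results}

\subsection{Fields and coefficients}
Throughout, $\ell>n$ is odd and $\Ql$ is identified with $\C$ by $\iota$. Let
$K\subset\Ql$ be a finite extension of $\Q_\ell$ containing the image of
every embedding of $F$ and a primitive $\ell$-th root of unity $\zeta$. Let
$\Or$ be its ring of integers, $\lambda$ a uniformizer and $k$ the residue
field. Lifts and deformations of representations over $k$ have coefficients
in complete local noetherian $\Or$-algebras with residue field $k$. We write
$\Gamma_E$ for the absolute Galois group of a field $E$, and $h^0$ for
$\dim_kH^0$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $1$.
The set of non-increasing $n$-tuples of integers is $\Z^{n,+}$.

Let $E$ be a $p$-adic field, $p\ne\ell$, with residue field of order $q$. We
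choose a geometric Frobenius lift $\phi$, the uniformizer $\varpi$ with
$\Art(\varpi)=\phi$, and an element $\gamma$ of the inertia group $I_E$
generating its maximal pro-$\ell$ quotient. If $\rho$ is a representation of
$\Gamma_E$ and $\rho(I_E)$ is pro-$\ell$, then $\rho$ is determined by
$\Phi=\rho(\phi)^{-1}$ and $\Sigma=\rho(\gamma)$, and
\begin{equation}\label{tame}\Phi\Sigma=\Sigma^q\Phi.\end{equation}
For an irreducible smooth representation $\pi$ of $\GL_n(E)$, let
$r_\ell(\pi)$ be the Galois representation attached to
$\pi\otimes|\cdot|^{(1-n)/2}$ by the local Langlands correspondence.

\subsection{Galois representations attached to cusp forms}
An automorphic representation of $\GL_n(\A_F)$ is \emph{cohomological of
weight} $\mathbf a$ if it has the infinitesimal character of the dual of the
algebraic representation of highest weight $\mathbf a$. The next result is
due to Clozel--Harris--Labesse, Chenevier--Harris and Shin; see
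\cite[Theorem~1.2]{BLGHT}.

\begin{thm}\label{galois}
Let $\Pi$ be cuspidal, conjugate self-dual and cohomological of weight
$\mathbf a$. There is a continuous semisimple representation
$r(\Pi)=r_{\ell,\iota}(\Pi):\Gamma_F\to\GL_n(\Ql)$ with
$r(\Pi)^c\cong r(\Pi)^\vee(1-n)$ and
$(r(\Pi)|_{\Gamma_{F_w}})^{\mathrm{ss}}\cong r_\ell(\Pi_w)^{\mathrm{ss}}$ for
all finite $w\nmid\ell$. If $\Pi_w$ is unramified, then $r(\Pi)$ is
unramified at $w$ when $w\nmid\ell$, and is crystalline at $w$ with weights
$\{j-n-a_{\tau,j}\}_j$ when $w\mid\ell$.
\end{thm}

A representation satisfying (i) is \emph{automorphic of weight $\mathbf a$ and
level prime to $\ell$} if it is isomorphic to such an $r(\Pi)$ with $\Pi$
unramified above $\ell$. (Allowing essentially conjugate self-dual $\Pi$ gives
the same notion, by strong multiplicity one.)

\begin{thm}[\cite{AC}, {\cite[Lemma~1.4]{BLGHT}}]\label{soluble}
Let $L/F$ be a soluble Galois extension of CM fields, unramified above
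$\ell$, and put $(\mathbf a_L)_\tau=a_{\tau|_F}$. If $\Pi$ is as in
Theorem~\ref{galois} and $r(\Pi)|_{\Gamma_L}$ is irreducible, then the base
change $\Pi_L$ is cuspidal and conjugate self-dual of weight $\mathbf a_L$, and
$r(\Pi_L)\cong r(\Pi)|_{\Gamma_L}$. If $r^c\cong r^\vee(1-n)$ and
$r|_{\Gamma_L}$ is irreducible and automorphic of weight $\mathbf a_L$ and
level prime to $\ell$, then $r$ is automorphic of weight $\mathbf a$ and level
prime to $\ell$.
\end{thm}

\subsection{The Fontaine--Laffaille condition}

\begin{thm}[{\cite[\S2.4.1]{CHT}}]\label{FL}
Let $E/\Q_\ell$ be finite and unramified, with all its embeddings landing in
$K$. For each embedding fix a set of $n$ distinct integers, any two of which
differ by at most $\ell-2$. Let $\overline\rho:\Gamma_E\to\GL_n(k)$ be the
reduction of a lattice in a crystalline representation with these
Hodge--Tate weights. There is a closed condition on deformations of
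$\overline\rho$ which holds for all crystalline lifts with these weights, and
whose tangent space in $H^1(\Gamma_E,\ad\overline\rho)$ has dimension
$h^0(\Gamma_E,\ad\overline\rho)+[E:\Q_\ell]\,n(n-1)/2$.
\end{thm}

The reference treats weights in $[2-\ell,0]$. A twist by a crystalline
character of $\Gamma_E$ reduces to that case.

\subsection{Big subgroups}
If $\alpha\in k$ is a simple root of the characteristic polynomial of
$h\in\GL_n(k)$, let $e_{h,\alpha}$ be the $h$-equivariant projector onto the
corresponding line. A subgroup $\Omega\subset\GL_n(k)$ is \emph{big} if
\begin{enumerate}[(B1)]
\item it has no non-trivial quotient of $\ell$-power order;
\item the projectors $e_{h,\alpha}$ with $h\in\Omega$ span $M_n(k)$;
\item $H^0(\Omega,\mathfrak{sl}_n(k))=H^1(\Omega,\mathfrak{sl}_n(k))=0$.
\end{enumerate}
In \cite[Definition~2.5.1]{CHT}, (B2) is phrased as follows: no irreducible
submodule of $M_n(k)$ is orthogonal to all the $e_{h,\alpha}$ under the trace
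pairing. This is equivalent, because their orthogonal complement is a
submodule.

\section{Generic representations and tame parameters of $\GL_n$ of a
$p$-adic field}

\subsection{Generic representations}
Let $E$ be a $p$-adic field with $q\equiv1\pmod\ell$. Representations of
$\GL_n(E)$ are smooth and over $\Ql$, and $\times$ denotes normalized
induction. We recall three facts from \cite{Zel}. A generic irreducible
representation is a product, in any order, of essentially square integrable
representations attached to unlinked segments. If it is also unramified, it
is a full principal series. A principal series
$\chi_1\times\dots\times\chi_n$ is irreducible exactly when no
$\chi_i/\chi_j$ equals $|\cdot|$.

Let $\Iw$, $U_0$ and $U_1$ be the subgroups of $\GL_n(\Or_E)$ whose reductions
are, respectively, upper triangular, of last row $(0,\dots,0,*)$, and of last
row $(0,\dots,0,1)$. Thus $U_0=\Or_E^\times U_1$. The vectors of an
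irreducible $\pi$ fixed by the pro-$p$ radical of $\Iw$ inject into the
Jacquet module for the Borel subgroup \cite[Proposition~6.7]{MP}. Hence, if
$\Iw$ acts on a non-zero vector of $\pi$ by $u\mapsto\prod_i\chi_i(u_{ii})$,
where the $\chi_i$ are tame characters of $\Or_E^\times$, then
\begin{equation}\label{iwahori}
r_\ell(\pi)^{\mathrm{ss}}|_{I_E}\cong\textstyle\bigoplus_i\chi_i\circ\Art^{-1}.
\end{equation}

Put $\mu=\diag(1,\dots,1,\varpi^{-1})$ and $V=[U_1\mu U_1]$.

\begin{lemma}\label{TWlocal}
Let $\pi$ be irreducible and generic. Let $\rho$ be a representation of
$\Gamma_E$ over the integers of a finite extension of $K$, with
$\rho^{\mathrm{ss}}\cong r_\ell(\pi)^{\mathrm{ss}}$. Suppose that
$\overline\rho$ is unramified and that $\alpha$ is a simple eigenvalue of
$\overline\rho(\phi)$. Let $e$ be the projector of $\rho(\phi)$ for the
eigenvalue lifting $\alpha$. Let $\pi^\alpha\subset\pi^{U_1}$ be the sum of
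the generalized eigenspaces of $V$ for eigenvalues lifting $\alpha^{-1}$.
\begin{enumerate}[(i)]
\item If $\pi$ is unramified, then $0\neq\pi^\alpha\subset\pi^{U_0}$ and
$\dim\pi^{U_0}=n$.
\item If $\pi^\alpha\ne0$, then
\begin{equation}\label{TW}
\rho(g)=1+(\det\rho(g)-1)e\qquad(g\in I_E).
\end{equation}
If in addition $\pi^{U_0}\neq0$, then $\pi$ is unramified.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Jacquet module of $\pi$ for the upper parabolic of type
$(n-1,1)$. By Jacquet's lemma \cite[\S\S3.3, 4.1]{Cas}, $\pi^{U_1}$ maps onto
its invariants under $\GL_{n-1}(\Or_E)\times(1+\varpi\Or_E)$, and $V$ is
nilpotent on the kernel and induces $q^{n-1}\mu$ on the image. So the
non-zero eigenvalues of $V$ are the numbers $q^{(n-1)/2}\chi(\varpi)^{-1}$,
where $\pi'\otimes\chi$ runs over the irreducible subquotients of the
normalized Jacquet module with $\pi'$ unramified and $\chi$ tame. Such a
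number equals $q^{n-1}/\beta$, where $\beta=q^{(n-1)/2}\chi(\varpi)$ is an
eigenvalue of $\rho(\phi)$. Thus $\pi^\alpha\ne0$ if and only if there is
such a subquotient with $\beta$ lifting $\alpha$.

In (i), write $\pi=\chi_1\times\dots\times\chi_n$ with $\chi_n$ corresponding
to $\alpha$. Frobenius reciprocity gives the required subquotient. We have
$\pi^{U_1}=\pi^{U_0}$ because the central character is unramified, and the
Bruhat decomposition gives the dimension.

In (ii), let $\chi_1,\dots,\chi_{n-1}$ be the unramified characters in the
cuspidal support of $\pi'$. Since $\alpha$ is simple and $q\equiv1$, the
character $\chi$ is not of the form $\chi_i|\cdot|^j$ with $j\in\Z$. It is
therefore a segment by itself, and $\pi=\pi''\times\chi$ with $\pi''$ generic.
By the geometric lemma \cite{BZ}, the only subquotient of the Jacquet module
with last factor $\chi$ is $\pi''\otimes\chi$. So $\pi''=\pi'$ is generic and
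unramified, and
\[ \pi=\chi_1\times\dots\times\chi_{n-1}\times\chi. \]
No ratio of two of these characters is $|\cdot|$, so the monodromy operator
of $\rho$ vanishes. Hence $I_E$ acts on $\rho\otimes\Ql$ as
$1^{\oplus(n-1)}\oplus(\chi\circ\Art^{-1})$. If $\chi$ is unramified,
\eqref{TW} is clear. Otherwise the two isotypic parts are stable under
$\Gamma_E$ and $\phi$ acts on the second by $\beta$, which gives \eqref{TW}.
Finally, if $\pi^{U_0}\ne0$ then the central character is unramified, hence
so are $\chi$ and $\pi$.
\end{proof}

\subsection{Tame parameters}\label{params}
Fix a finite set $S$, positive integers $q_v\equiv1\pmod\ell$ for $v\in S$,
and an integer $m\geq0$. Put
\[ D=1+n^2\#S+m. \]
Consider the $\Or$-scheme $(\GL_n\times\GL_n)^S\times\mathbf A^m$, with
coordinates $(\Phi_v,\Sigma_v)_{v\in S}$ and $z=(z_1,\dots,z_m)$. Let
\[ P=\Or[[\Phi_v-1,\ \Sigma_v-1,\ z]] \]
be its completed local ring at the $k$-point $\Phi_v=\Sigma_v=1$, $z=0$. For
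$\xi\in\{1,\zeta\}$ consider the equations
\begin{equation}\tag{$E_\xi$}
\Phi_v\Sigma_v=\Sigma_v^{q_v}\Phi_v,\qquad
\det(x-\Sigma_v)=\prod_{i=1}^n(x-\xi^i)\qquad(v\in S).
\end{equation}
When $\xi=\zeta$ the second equation implies $\Sigma_v^\ell=1$, and the first
then says that $\Phi_v$ and $\Sigma_v$ commute.

Let $Y_\xi$ be the closure, with its reduced structure, of the set of
solutions in characteristic zero. It is flat over $\Or$, and any solution in
a reduced flat $\Or$-algebra is a point of it. Let $\widehat Y_\xi$ be its
pullback to $\Spec P$.

The generic fibre of $Y_\xi$ has pure dimension $D-1$. Indeed, $\Sigma_v$
ranges over finitely many conjugacy classes and is conjugate to
$\Sigma_v^{q_v}$, and for fixed $\Sigma_v$ the matrix $\Phi_v$ ranges over a
coset of its centralizer.

\begin{lemma}\label{fibre}
Every solution of $(E_1)$ in a field is a point of $Y_1$. The special fibre
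of $Y_1$ is generically reduced, and its underlying set is contained in
$Y_\zeta$.
\end{lemma}

\begin{proof}
We may take $m=0$. All constructions below are made for each $v\in S$, and we
drop the index. Since $n<\ell$, the truncated logarithm and exponential are
defined over $\Or$. For $X=\log\Sigma$, the first equation of $(E_1)$ reads
$\Phi X=qX\Phi$.

Let $J$ be a nilpotent Jordan matrix. The matrices commuting with $J$ form a
free module whose formation commutes with base change, so the centralizer
$Z_J\subset\GL_n$ is open in an affine space over $\Or$. The matrix
$\Phi_0=\diag(q^{n-1},\dots,q,1)$ satisfies $\Phi_0J=qJ\Phi_0$ and
$\Phi_0\equiv1\pmod\lambda$. We get a morphism
\[ W_J=\GL_n\times Z_J\longrightarrow Y_1,\qquad
   (g,h)\longmapsto(g\Phi_0hg^{-1},\ g\exp(J)g^{-1}). \]
A solution lifts to $W_J$ as soon as its $X$ is conjugate to $J$. Over an
algebraically closed field this holds for some $J$, which proves the first
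assertion.

Let $y$ be a generic point of the special fibre of $Y_1$. It lies in the
image of some $W_J\otimes k$. This scheme is irreducible, so $y$ is the image
of its generic point. A generic element of $Z_J\otimes k$ has distinct
eigenvalues on $\ker J$, as one sees by taking distinct scalars on the Jordan
blocks. Hence, at $y$, the matrix $\Phi$ has distinct eigenvalues on $\ker X$.
Every eigenvalue of $\Phi$ occurs there, since $\Phi$ commutes at $y$ with the
nilpotent matrix $X$. In particular the eigenvalues are separable over the
residue field of $y$.

Let $A$ be the strict henselization of $Y_1$ at $y$. It is reduced and flat
over $\Or$. Hensel's lemma gives a $\Phi$-stable decomposition
$A^n=\bigoplus_\beta A_\beta$, indexed by the residual eigenvalues of $\Phi$.
For $\beta\neq\beta'$ the operator $f\mapsto\Phi f-qf\Phi$ on
$\Hom(A_\beta,A_{\beta'})$ is residually invertible, so $X$ preserves each
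$A_\beta$. On $A_\beta$ the kernel of $X$ is residually a line. By Nakayama's
lemma $X$ has a cyclic vector $e_\beta$ in $A_\beta$. As $A$ is reduced and $X$
is nilpotent, its characteristic polynomial on $A_\beta$ is a power of $x$.
Thus $X$ is a single Jordan block on each $A_\beta$.

It follows that $\Spec A\to Y_1$ lifts to some $W_{J'}$. In other words,
$W_{J'}\times_{Y_1}\Spec A\to\Spec A$ has a section. So $A/\lambda$ embeds in
the coordinate ring of the special fibre of this fibre product. That special
fibre is a limit of \'etale schemes over the smooth scheme $W_{J'}\otimes k$,
and is therefore reduced. Hence the special fibre of $Y_1$ is reduced at $y$.

Finally, partition $\{1,\dots,n\}$ into sets $I_\beta$ of size
$\operatorname{rank}A_\beta$. In the basis $e_\beta,\Sigma e_\beta,\dots$ of
$A_\beta$, the matrix of $\Sigma$ is the companion matrix of
$(x-1)^{\#I_\beta}$. Let $\Sigma'$ act in this basis by the companion matrix
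of $\prod_{i\in I_\beta}(x-\zeta^i)$. Residually $\Phi$ commutes with the cyclic
operator $\Sigma|_{A_\beta}$, and so is a polynomial in it. Lift this
polynomial to $A[x]$ and evaluate it at $\Sigma'$ to define $\Phi'$ on
$A_\beta$. Then $(\Phi',\Sigma')$ is a solution of $(E_\zeta)$ in $A$ with the
same reduction as $(\Phi,\Sigma)$. Hence $y\in Y_\zeta$.
\end{proof}

\begin{lemma}\label{irred}
The scheme $\widehat Y_\zeta$ is irreducible.
\end{lemma}

\begin{proof}
Let $B_0$ be the $\lambda$-adic completion of the coordinate ring of
$\GL_n^S$, with universal point $(g_v)$. Let $B$ be the power series ring over
$B_0$ in $z$, in the entries of strictly upper triangular matrices $u_v$, and
in variables $c_{v,0},\dots,c_{v,n-1}$. It is a domain, flat over $\Or$. The
formulas
\begin{equation}\label{family}
\Sigma_v=g_v\bigl(\diag(\zeta,\dots,\zeta^n)+u_v\bigr)g_v^{-1},\qquad
\Phi_v=1+\sum_{i=0}^{n-1}c_{v,i}\Sigma_v^i
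\end{equation}
solve $(E_\zeta)$ and define a continuous homomorphism $P\to B$. Its kernel
$\mathfrak p$ is a point of $\widehat Y_\zeta$. We show that this point is
dense.

The generic fibre of $\widehat Y_\zeta$ is dense by flatness. It is a Jacobson
scheme whose closed points have residue fields finite over $K$. So it
suffices to show that every $f\in\mathfrak p$ vanishes at every point
$(\Phi,\Sigma,z)$ of $\widehat Y_\zeta$ with values in the integers $\Or'$ of a
finite extension $K'/K$.

Intersecting a suitable $\Sigma_v$-stable flag of $K'^n$ with $\Or'^n$, we
write $\Sigma_v$ as in \eqref{family} with $g_v\in\GL_n(\Or')$. The entries of
$u_v$ lie in the maximal ideal because $\Sigma_v\equiv1$. Since $\Sigma_v$ has
distinct eigenvalues and commutes with $\Phi_v$, we can also write $\Phi_v$ as
in \eqref{family}, but with $c_{v,i}\in K'$. For all sufficiently small
$s\in\Or'$ the $sc_{v,i}$ lie in the maximal ideal, and then
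$(1+s(\Phi-1),\Sigma,z)$ comes from a point of $B$. Thus the function
\[ s\longmapsto f(1+s(\Phi-1),\Sigma,z) \]
has infinitely many zeros in $\Or'$. As $\Phi\equiv1$, it is a power series in
$s$ whose coefficients tend to $0$. By Strassmann's theorem it vanishes
identically. Now take $s=1$.
\end{proof}

\begin{prop}\label{support}
For $\xi\in\{1,\zeta\}$ let $M_\xi$ be a non-zero finitely generated
$P$-module which is $\lambda$-torsion free, has depth at least $D$, and is
killed by the equations $(E_\xi)$. Suppose that
$M_1/\lambda\cong M_\zeta/\lambda$. Then $\Supp M_1$ has dimension $D$ and
contains every prime of $P$ at which $(E_1)$ holds.
\end{prop}

\begin{proof}
Both $\widehat Y_\xi$ are flat over $\Or$. By excellence \cite[7.8.3]{EGA},
they have pure dimension $D$, and the special fibre of $\widehat Y_1$ is
generically reduced. An associated prime of $M_\xi$ does not contain
$\lambda$, so it lies in $\widehat Y_\xi$. Its dimension is at least the depth
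of $M_\xi$ \cite[Theorem~17.2]{Mat}. Hence $\Supp M_\xi$ is a non-empty union
of irreducible components of $\widehat Y_\xi$.

Lemma~\ref{irred} gives $\Supp M_\zeta=\widehat Y_\zeta$. By
Lemma~\ref{fibre} and the isomorphism modulo $\lambda$, the support of $M_1$
then contains the special fibre of $\widehat Y_1$.

Let $Z$ be a component of $\widehat Y_1$, and $\mathfrak q$ a generic point of
the special fibre of $Z$. It has dimension $D-1$, so it is a generic point of
the special fibre of $\widehat Y_1$. The maximal ideal of the local ring of
$\widehat Y_1$ at $\mathfrak q$ is therefore generated by the non-zero-divisor
$\lambda$. This ring is a discrete valuation ring, so $Z$ is the only
component through $\mathfrak q$. As $\mathfrak q\in\Supp M_1$, we get
$Z\subset\Supp M_1$. Thus $\Supp M_1=\widehat Y_1$, and the first assertion of
Lemma~\ref{fibre} finishes the proof.
\end{proof}

\section{Automorphic forms on definite unitary groups}

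\subsection{The group and its forms}
In this section and the next we assume that $F/F^+$ is unramified at all
finite places, that $\ell$ is unramified in $F$, and that the set $S_\ell$ of
places of $F^+$ above $\ell$ consists of places split in $F$. The product
formula for the norm residue symbol of $-1$ shows that $[F^+:\Q]$ is even.

Let $G$ be a totally definite unitary group in $n$ variables for $F/F^+$,
quasi-split at all finite places. The group of the form $\sum x_ix_i^c$ is
one. For each split place $v$ we choose a place $\widetilde v$ above it and
identify $G(F_v^+)$ with $\GL_n(F_{\widetilde v})$, compatibly with an integral
model almost everywhere. The symbols $\Gamma_v$, $q_v$, $\phi_v$, $\gamma_v$,
$V_v$ refer to the field $F_{\widetilde v}=F_v^+$.

Fix $\mathbf a$ with $a_{\tau c,i}=-a_{\tau,n+1-i}$ and
$a_{\tau,1}-a_{\tau,n}\leq\ell-1-n$ for all $\tau$. Let $W_{\mathbf a}$ be the
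tensor product over $K$ of the representations of highest weight $a_\tau$,
for the $\tau$ inducing the places $\widetilde v$ with $v\in S_\ell$. It is a
representation of $\prod_{v\in S_\ell}G(F_v^+)$. Choose a lattice
$M_{\mathbf a}\subset W_{\mathbf a}$ stable under
$\prod_{v\in S_\ell}\GL_n(\Or_{F_{\widetilde v}})$.

The group $G(\A_{F^+}^\infty)$ acts on functions
$f:G(F^+)\backslash G(\A^\infty_{F^+})\to W_{\mathbf a}\otimes\Ql$ by
$(hf)(g)=h_\ell f(gh)$. The space of smooth vectors is the direct sum, with
multiplicities, of the finite parts of the automorphic representations
$\sigma$ of $G$ with $\sigma_\infty\cong W_{\mathbf a}^\vee\otimes\C$
(cf.\ \cite[\S3.3]{CHT}). From now on $\sigma$ denotes one of these summands.
For a place $w$ of $F$ split over $F^+$, let $\sigma_w$ be the corresponding
representation of $\GL_n(F_w)$, and let $T_w$ be the spherical Hecke operator
of $\diag(\varpi_w,1,\dots,1)$. If $w\nmid\ell$ and $\sigma_w$ is unramified,
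the eigenvalue of $T_w$ is $\tr r_\ell(\sigma_w)(\phi_w)$.

\subsection{Base change and Galois representations}

\begin{thm}[{\cite[Corollaire 5.3, Th\'eor\`eme 5.4]{Lab}}]\label{labesse}
Each $\sigma$ has a base change $\Pi$ to $\GL_n(\A_F)$. It is an isobaric sum
of conjugate self-dual discrete automorphic representations, is cohomological
of weight $\mathbf a$, satisfies $\Pi_w\cong\sigma_w$ at split places, and is
unramified at the inert places where $\sigma$ has a vector fixed by a
hyperspecial subgroup. Conversely, every conjugate self-dual cuspidal $\Pi$ of
weight $\mathbf a$ which is unramified at all inert places is the base change
of a $\sigma$ having such a vector at each inert place.
\end{thm}

Fix a continuous absolutely irreducible $\rb:\Gamma_F\to\GL_n(k)$. We say that
$\sigma$ \emph{belongs to} $\rb$ if, for almost all split $w$, its
$T_w$-eigenvalue lifts $\tr\rb(\phi_w)$.

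\begin{lemma}\label{cusp}
If $\sigma$ belongs to $\rb$, then its base change $\Pi$ is cuspidal, and
$r_\sigma:=r(\Pi)$ has reduction $\rb$. In particular $\sigma_w$ is generic at
every split place.
\end{lemma}

\begin{proof}
By the description of the discrete spectrum \cite{MW}, $\Pi$ is an isobaric
sum of representations $\Pi_i|\cdot|^{s_i}$, with $\Pi_i$ cuspidal and
conjugate self-dual on $\GL_{n_i}$ and $2s_i\in\Z$. Extend the quadratic
character of $F/F^+$ to a unitary Hecke character $\omega$ of $F$. It is
conjugate self-dual, and is an odd power of $z/|z|$ at each infinite place.
Put $j_i=2s_i+n_i-n$. At each embedding, the infinitesimal character of $\Pi$
consists of distinct elements of $\frac{n-1}2+\Z$. So $\Pi_i\omega^{j_i}$ is
cohomological, and the character $\psi_i=\omega^{-j_i}|\cdot|^{j_i/2}$ is
algebraic, with associated Galois character $r(\psi_i)$. At almost all split
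$w$, the trace of $\phi_w$ on
\[ \textstyle\bigoplus_i r(\Pi_i\omega^{j_i})\otimes r(\psi_i) \]
is the eigenvalue of $T_w$. These places have density one and $\ell>n$, so the
semisimplified reduction of this sum is $\rb$. Hence there is only one
summand. Local components of cuspidal representations are generic.
\end{proof}

\section{The equality $R^{\mathrm{red}}=\T$}

\subsection{Hypotheses}\label{hyp}
Let $S$ and $S_a\ne\emptyset$ be finite sets of split places of $F^+$, with $S$,
$S_a$, $S_\ell$ pairwise disjoint. Let $U=\prod_vU_v$ be a compact open subgroup
of $G(\A_{F^+}^\infty)$ such that $U_v$ is hyperspecial for inert $v$, is $\Iw$
for $v\in S$, is the kernel of reduction in $\GL_n(\Or_{F_{\widetilde v}})$ for
$v\in S_a$, and is $\GL_n(\Or_{F_{\widetilde v}})$ otherwise. We assume:
\begin{itemize}
\item some $\sigma$ with $\sigma^U\neq0$ belongs to $\rb$;
\item for $v\in S$, $q_v\equiv1\pmod\ell$ and $\rb|_{\Gamma_v}$ is trivial;
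\item for $v\in S_a$, $\rb|_{\Gamma_v}$ is unramified and
$H^0(\Gamma_v,(\ad\rb)(1))=0$.
\end{itemize}

For $v\in S_a$, every lift of $\rb|_{\Gamma_v}$ is unramified. Indeed, let $I$ be
the ideal generated by the entries of $\Sigma-1$, and $\m$ the maximal ideal.
Modulo $\m I$, relation \eqref{tame} says that $\Sigma-1$ is killed by
$\ad\rb(\phi_v)^{-1}-q_v$. This operator is invertible, by the last assumption
and the self-duality of $\ad\rb$. So $I=\m I$, and $I=0$.

Fix a complex conjugation $c\in\Gamma_{F^+}$. By Lemma~\ref{cusp} there is a
matrix $\Psi$ with
$\rb(cgc)=\epsilon^{1-n}(g)\,\Psi\,{}^t\rb(g)^{-1}\Psi^{-1}$, and Schur's lemma
gives ${}^t\Psi=\pm\Psi$. We extend the action of $\Gamma_F$ on $\ad=M_n(k)$ to
$\Gamma_{F^+}$ by letting $c$ act as $x\mapsto-\Psi\,{}^tx\,\Psi^{-1}$. The trace
pairing is invariant. Every complex conjugation acts by a formula of this
shape, so its fixed space is an orthogonal or a symplectic Lie algebra. Hence
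\[ \delta:=\sum_{v\mid\infty}
   \Bigl(h^0(\Gamma_{F_v^+},\ad)-\frac{n(n-1)}2\Bigr)\geq0. \]

Let $\Omega=\rb(\Gamma_{F(\zeta_\ell)})$, and let $\Omega^+$ be the quotient of
$\Gamma_{F^+(\zeta_\ell)}$ by the kernel of $\Gamma_{F(\zeta_\ell)}\to\Omega$.
Since $F^+(\zeta_\ell)/F^+$ is totally ramified above $\ell$, we have
$[\Omega^+:\Omega]=2$. Our last assumption is:
\begin{itemize}
\item $\Omega$ satisfies (B1) and (B2), and
$H^0(\Omega^+,\ad)=H^1(\Omega^+,\ad)=0$.
\end{itemize}
This holds if $\Omega$ is big, because $\ad=\mathfrak{sl}_n(k)\oplus k$,
$H^1(\Omega,k)=0$, and $\Omega^+\smallsetminus\Omega$ acts on $k$ by $-1$.

\subsection{Deformation rings}
A \emph{Taylor--Wiles set} is a finite set $Q$ of split places
$v\notin S\cup S_a\cup S_\ell$ with $q_v\equiv1\pmod\ell$, each equipped with a
simple eigenvalue $\alpha_v\in k$ of $\rb(\phi_v)$. Consider the deformations
$\rho$ of $\rb:\Gamma_F\to\GL_n(k)$ such that
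\begin{itemize}
\item $\rho^c\cong\rho^\vee(1-n)$, and $\rho$ is unramified away from the places
above $S\cup S_\ell\cup Q$;
\item for $v\in S_\ell$, $\rho|_{\Gamma_v}$ satisfies the condition of
Theorem~\ref{FL} for the weights $\{j-n-a_{\tau,j}\}_j$;
\item for $v\in Q$, $\rho|_{\Gamma_v}$ satisfies \eqref{TW}, where $e$ is the
projector of $\rho(\phi_v)$ attached to $\alpha_v$ by Hensel's lemma.
\end{itemize}
Deformations of an absolutely irreducible representation are determined by
their traces, and traces topologically generate the universal ring
\cite{Maz,Car}. So these conditions are closed, and they define a quotient
$R_Q$ of Mazur's ring. Choose a representative $r_Q:\Gamma_F\to\GL_n(R_Q)$ of
the universal deformation. Let $R$ be the quotient of $R_\emptyset$ on which
$r_\emptyset(\gamma_v)$ has characteristic polynomial $(x-1)^n$ for all $v\in S$.
There are natural surjections $R_Q\to R_\emptyset\to R$.

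\begin{prop}\label{TWprimes}
There are integers $b,m\geq0$ with $b=n^2\#S+m+\delta$ and the following
property. For every $N\geq1$ there is a Taylor--Wiles set $Q$ of $b$ places,
all with $q_v\equiv1\pmod{\ell^N}$, and a surjection $P\to R_Q$ with
\[ \Phi_v\mapsto r_Q(\phi_v)^{-1},\qquad\Sigma_v\mapsto r_Q(\gamma_v)
   \qquad(v\in S). \]
Here $P$ is the ring of \S\ref{params} attached to $S$ and $m$.
\end{prop}

\begin{proof}
A first order deformation is conjugate self-dual exactly when its class lies
in $H^1(\Gamma_F,\ad)^{c=1}=H^1(\Gamma_{F^+},\ad)$. For $v\in S$ the entries of
$r_Q(\phi_v)^{-1}-1$ and $r_Q(\gamma_v)-1$ lie in the maximal ideal of $R_Q$.
The tangent space of $R_Q$ modulo $\lambda$ and these entries is therefore the
Selmer group $\Sel_Q\subset H^1(\Gamma_{F^+},\ad)$ with the following local
conditions $L_v$:
\[
\begin{array}{l|l|l}
v & L_v & \dim L_v-h^0(\Gamma_{F_v^+},\ad)\\ \hline
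v\in S & 0 & -n^2\\
v\in S_\ell & \text{Fontaine--Laffaille} & [F_v^+:\Q_\ell]\,n(n-1)/2\\
v\in Q & H^1(\Gamma_v,ke_v)\oplus H^1_{\mathrm{ur}}(\Gamma_v,e_v^\perp) & 1\\
v\mid\infty & 0 & -h^0(\Gamma_{F_v^+},\ad)\\
\text{other }v & \text{unramified classes} & 0
\end{array}
\]
Here $e_v=e_{\rb(\phi_v),\alpha_v}$, and $e_v^\perp$ is its orthogonal complement
in $\ad$. Let $\Sel_Q^\perp\subset H^1(\Gamma_{F^+},\ad(1))$ be the dual Selmer
group. Neither $\ad$ nor $\ad(1)$ has non-zero global invariants. So the
Greenberg--Wiles formula \cite[8.7.9]{NSW} says that
$\dim\Sel_Q-\dim\Sel_Q^\perp$ is the sum of the last column:
\[ \dim\Sel_Q=\dim\Sel_Q^\perp+\#Q-n^2\#S-\delta. \]
Put $b=\dim\Sel_\emptyset^\perp$. It suffices to find $Q$ of size $b$, with the
required congruences, such that $\Sel_Q^\perp=0$. For then
$m=b-n^2\#S-\delta$ equals $\dim\Sel_Q$, and we send $z_1,\dots,z_m$ to lifts of
a basis of the dual of $\Sel_Q$.

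Adding a place $v$ to $Q$ replaces $\Sel_Q^\perp$ by the kernel of the linear
form $\kappa\mapsto\tr(e_v\kappa(\phi_v))$. Given a cocycle $\kappa$ with non-zero
class, we must therefore find a new place $v$ at which this form does not
vanish on $\kappa$.

Let $\Gamma_N=\Gamma_{F^+(\zeta_{\ell^N})}$. By (B1), $\Omega^+$ has no non-trivial
quotient of $\ell$-power order, so $\Gamma_N\to\Omega^+$ is onto. Let $\Gamma'$ be
its kernel. Since $H^0(\Omega^+,\ad)=0$, the class of $\kappa$ remains non-zero
on $\Gamma_N$. Since $H^1(\Omega^+,\ad)=0$, it remains non-zero on $\Gamma'$. By
(B2) there are $g'\in\Gamma'$, $h\in\Omega$ and $\alpha$ with
$\tr(e_{h,\alpha}\kappa(g'))\neq0$. Let $g\in\Gamma_N$ lift $h$. As
$\kappa(g'g)=\kappa(g')+\kappa(g)$, we may assume, after replacing $g$ by $g'g$ if
necessary, that $\tr(e_{h,\alpha}\kappa(g))\ne0$. The element $g$ fixes
$F(\zeta_{\ell^N})$. Chebotarev's theorem gives infinitely many places $v$ with
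a Frobenius element as close to $g$ as we wish. Any such $v$ outside the
places already in use will do, with the corresponding $\widetilde v$ and with
$\alpha_v=\alpha$.
\end{proof}

\subsection{Hecke modules}
Let $Q$ be a Taylor--Wiles set. Let $U_0(Q)\subset U$ be obtained by replacing
$U_v$ with $U_0$ for $v\in Q$. Let $C$ be a cyclic group of order $\ell$, with
generator $t$. For $v\in S$ let $\theta_v:\Or_{F_{\widetilde v}}^\times\to C$ be the
character sending $\Art^{-1}\gamma_v$ to $t$. For $v\in Q$ let $\theta_v$ be the
projection of $\Or_{F_{\widetilde v}}^\times$ onto its maximal $\ell$-quotient
$\Delta_v$, a cyclic group generated by $t_v=\theta_v(\Art^{-1}\gamma_v)$. Put
$\Delta_Q=\prod_{v\in Q}\Delta_v$ and $\Lambda_Q=\Or[C\times\Delta_Q]$, and define
\[ \theta:U_0(Q)\to C\times\Delta_Q,\qquad
\theta(u)=\prod_{v\in S}\prod_{i=1}^n\theta_v(u_{v,ii})^i\cdot
\prod_{v\in Q}\theta_v(u_{v,nn}). \]
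Let $\mathscr M_Q$ be the $\Lambda_Q$-module of functions
\[ f:G(F^+)\backslash G(\A_{F^+}^\infty)\to M_{\mathbf a}\otimes_\Or\Lambda_Q,
\qquad f(gu)=\theta(u)u_\ell^{-1}f(g)\quad(u\in U_0(Q)). \]
Each group $U_0(Q)\cap g^{-1}G(F^+)g$ is finite. It embeds in $U_v$ for
$v\in S_a$, so it has order prime to $\ell$ and is killed by $\theta$. Evaluating
at representatives $g$ of the finitely many double cosets gives
\[ \mathscr M_Q\cong\textstyle\bigoplus_g
   M_{\mathbf a}^{U_0(Q)\cap g^{-1}G(F^+)g}\otimes_\Or\Lambda_Q, \]
which is free over $\Lambda_Q$.

The $T_w$, for split $w$ not above $S\cup S_a\cup S_\ell\cup Q$, and the $V_v$, for
$v\in Q$, are commuting $\Lambda_Q$-linear operators on $\mathscr M_Q$. Let $H_Q$ be
the localization of $\mathscr M_Q$ at the kernel of the homomorphism
$\Or[T_w,V_v]\to k$ given by $T_w\mapsto\tr\rb(\phi_w)$ and
$V_v\mapsto\alpha_v^{-1}$. It is a direct summand of $\mathscr M_Q$, and hence is
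free over the local ring $\Lambda_Q$. We have
\begin{equation}\label{decomp}
H_Q\otimes_\Or\Ql=\bigoplus_\chi\bigoplus_\sigma\sigma[\chi].
\end{equation}
Here $\chi$ runs over the characters of $C\times\Delta_Q$, and $\sigma$ over the
summands belonging to $\rb$. The space $\sigma[\chi]$ consists of the vectors on
which $U_0(Q)$ acts by $\chi\circ\theta$ and whose factor at each $v\in Q$ lies in
$\sigma_{\widetilde v}^{\alpha_v}$. The group $C\times\Delta_Q$ acts on it by $\chi$.

Suppose that $\sigma[\chi]\ne0$. We may conjugate $r_\sigma$ into a lift of $\rb$
over an order, with residue field $k$, in a finite extension of $K$. This lift
satisfies the conditions defining $R_Q$, by Theorems~\ref{galois}, \ref{FL}
and~\ref{labesse}, Lemma~\ref{TWlocal}(ii), and the observation on $S_a$ in
\S\ref{hyp}. Let $R_Q$ act on $\sigma[\chi]$ through the resulting homomorphism
$R_Q\to\Ql$. Then $\tr r_Q(\phi_w)$ acts as $T_w$. These traces topologically
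generate $R_Q$, by Chebotarev's theorem. So $R_Q$ preserves the lattice $H_Q$,
and acts on it $\Lambda_Q$-linearly.

The module $H=H_\emptyset/(t-1)$ is the space of $M_{\mathbf a}$-valued forms of
level $U$, localized at $\rb$. Let $\T$ be the $\Or$-algebra generated by the $T_w$
acting on $H$. It is reduced, by \eqref{decomp}. By \eqref{iwahori}, the
surjection $R_\emptyset\to\T$ factors through $R$.

\begin{prop}\label{hecke}
Let $Q$ be a Taylor--Wiles set.
\begin{enumerate}[(i)]
\item For $v\in Q$, the element $\det r_Q(\gamma_v)$ acts on $H_Q$ as $t_v$.
\item For $\xi\in\{1,\zeta\}$, the equations $(E_\xi)$ evaluated at
$(r_Q(\phi_v)^{-1},r_Q(\gamma_v))_{v\in S}$ kill $H_Q/(t-\xi)$.
\item $R_Q$ acts on the coinvariants $(H_Q)_{C\times\Delta_Q}$ through
$R_Q\to R\to\T$.
\item $1\leq\operatorname{rank}_{\Lambda_Q}H_Q\leq
n^{\#Q}\operatorname{rank}_\Or H$.
\end{enumerate}
\end{prop}

\begin{proof}
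All the modules involved are free over $\Or$, so we may argue on the non-zero
summands $\sigma[\chi]$ of \eqref{decomp}. In (i), both elements act by the value
of the central character of $\sigma_{\widetilde v}$ at $\Art^{-1}\gamma_v$. Part (ii)
follows from \eqref{tame} and \eqref{iwahori}.

The coinvariants correspond to $\chi=1$. By Lemma~\ref{TWlocal}, $\sigma[1]\neq0$
if and only if $\sigma^U\ne0$, and $\dim\sigma[1]\leq n^{\#Q}\dim\sigma^U$. This
gives (iii). It also gives (iv), since the rank of $H_Q$ over $\Lambda_Q$ is
$\sum_\sigma\dim\sigma[1]$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Under the hypotheses of \S\ref{hyp}, the map $R\to\T$ induces an isomorphism
$R^{\mathrm{red}}\cong\T$. Moreover $\delta=0$.
\end{thm}

\begin{proof}
Let $f\in\ker(R\to\T)$. We must show that $f$ is nilpotent.

For each $N$ choose a set $Q_N=\{v_1,\dots,v_b\}$ and a surjection $P\to R_{Q_N}$
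as in Proposition~\ref{TWprimes}. Put $\Lambda=\Or[C][[y_1,\dots,y_b]]$, and map it
onto $\Lambda_{Q_N}$ by $1+y_i\mapsto t_{v_i}$. The kernel is contained in
$\m_\Lambda^N$. By Proposition~\ref{hecke}(iv), after passing to a subsequence we
may assume that the $H_{Q_N}$ have a common rank $d\geq1$. Choosing bases, we
obtain $\Or$-algebra homomorphisms
\[ \rho_N:P\to R_{Q_N}\to M_d(\Lambda_{Q_N}),\qquad \pi_N:P\to R_{Q_N}\to R. \]
Choose $\widetilde f_N\in P$ lifting $f$, and $\widetilde y_{i,N}\in P$ lifting
$\det r_{Q_N}(\gamma_{v_i})-1$.

The $P$-module $H_{Q_N}/\m_\Lambda H_{Q_N}$ has length $d$, so $\rho_N(\m_P^{dj})$
vanishes modulo $\m_\Lambda^j$ for every $j$. Hence, for fixed $j$ and varying
$N\geq j$, there are only finitely many possibilities for
\[ \rho_N\bmod\m_\Lambda^j,\qquad\pi_N\bmod\m_R^j,\qquad
   \widetilde f_N,\ \widetilde y_{i,N}\bmod\m_P^{dj}. \]
Along a diagonal subsequence these data are eventually constant for each $j$.
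In the limit we get continuous homomorphisms $\rho:P\to M_d(\Lambda)$ and
$\pi:P\to R$, and elements $\widetilde f,\widetilde y_i\in P$. Ideals of $\Lambda$ are
closed, so the relations given by Proposition~\ref{hecke} and by our choices
pass to the limit:
\begin{enumerate}[(a)]
\item $\rho(\widetilde y_i)$ is the scalar $y_i$, and $\pi(\widetilde y_i)=0$;
\item $\rho$ kills the equations $(E_\xi)$ modulo $t-\xi$, and $\pi$ kills $(E_1)$;
\item $\rho(\widetilde f)\equiv0$ modulo $(t-1,y_1,\dots,y_b)$, and
$\pi(\widetilde f)=f$.
\end{enumerate}

Let $P$ act through $\rho$ on
\[ M_\xi=(\Lambda/(t-\xi))^d=\Or[[y_1,\dots,y_b]]^d\qquad(\xi=1,\zeta). \]
By (a), $M_\xi$ is finitely generated over $P$, and
$\lambda,\widetilde y_1,\dots,\widetilde y_b$ is a regular sequence on it. So its
depth is at least $b+1=D+\delta$. Since $\zeta\equiv1\pmod\lambda$, we have
$M_1/\lambda=M_\zeta/\lambda$. By (b), Proposition~\ref{support} applies. In
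particular $M_1$ has dimension $D$, which forces $\delta=0$.

Let $\mathfrak p$ be a prime of $R$. By (b) and Proposition~\ref{support},
$\pi^{-1}\mathfrak p$ lies in $\Supp M_1$. It contains the $\widetilde y_i$, so it
lies in the support of $M_1/(y_1,\dots,y_b)M_1$. This module is killed by
$\widetilde f$. Hence $\widetilde f\in\pi^{-1}\mathfrak p$, that is,
$f\in\mathfrak p$. As $\mathfrak p$ was arbitrary, $f$ is nilpotent.
\end{proof}

\begin{rem}
This contains \cite[Theorem~3.4]{Gue}, which is phrased for an extension of
$\rb$ to a homomorphism from $\Gamma_{F^+}$ to the group $\mathscr G_n$ of
\cite{CHT}. After enlarging $K$, which does not affect the conclusion, the
hypotheses there imply ours with $S=S_r$. The group assumed there to be big
is $\Omega^+$. The Hecke algebra there is our $\T$, since its further generators
come from the characteristic polynomials of the $r_\emptyset(\phi_w)$.

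Restriction to $\Gamma_F$ gives a map $R\to R^{\mathrm{univ}}_{\mathscr S}$ to the
deformation ring used there. It is onto, because
$H^1(\Gamma_{F^+},\ad)\to H^1(\Gamma_F,\ad)$ is injective. Hence
$(R^{\mathrm{univ}}_{\mathscr S})^{\mathrm{red}}\cong\T$. Finally, $\delta=0$ says that
$\Psi$ is symmetric. This means that the multiplier
$\epsilon^{1-n}\delta_{F/F^+}^{\mu_\m}$ takes the value $-1$ at $c$, that is,
$\mu_\m\equiv n\pmod 2$.
\end{rem}

\section{The modularity lifting theorem}

We now drop the assumptions on $F/F^+$ made in Sections 2 and 3.

\begin{proof}[Proof of the theorem of the Introduction]
Enlarging $K$ and conjugating, we may assume that $r$ takes values in
$\GL_n(\Or)$ and that $k$ contains all eigenvalues of the image of $\rb$. By (v)
and Chebotarev's theorem there is a place $w_1\nmid\ell$ of $F$, split over a
place $v_1$ of $F^+$, such that $r$ and $\Pi$ are unramified above $v_1$,
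$\rb(\phi_{w_1})$ is scalar, and $q_{w_1}\not\equiv1\pmod\ell$. Then
$H^0(\Gamma_{F_{w_1}},(\ad\rb)(1))=0$. Let $S_0$ be the set of finite places
$v\nmid\ell$ of $F^+$ which ramify in $F$, or above which $r$ or $\Pi$ ramifies.

One can prescribe finite Galois extensions of finitely many completions of
$F^+$, and realize them by a finite soluble Galois extension $L^+/F^+$ linearly
disjoint from a given finite Galois extension \cite[Lemma~4.1.2]{CHT}. We take
$L^+$ linearly disjoint from $\overline F^{\ker\rb}(\zeta_\ell)$, with the following
completions.
\begin{itemize}
\item The infinite places and $v_1$ split completely.
\item At $v\mid\ell$ the completion is $F_w$, where $w\mid v$.
\item At $v\in S_0$ the completion contains $\zeta_\ell$ and $F_w$, for each $w\mid v$.
It is so large that, over it, $\rb$ is trivial and inertia acts unipotently in
both $r$ and $r(\Pi)$. This is possible by Grothendieck's monodromy theorem.
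\end{itemize}
Put $L=L^+F$, and enlarge $K$ to contain its embeddings. Then $L/L^+$ is
unramified at all finite places and split above $\ell$, $v_1$ and $S_0$. The prime
$\ell$ is unramified in $L$. Moreover $\rb(\Gamma_L)=\rb(\Gamma_F)$ and
$\rb(\Gamma_{L(\zeta_\ell)})=\rb(\Gamma_{F(\zeta_\ell)})$. Let $S$ and $S_a$ be the sets
of places of $L^+$ above $S_0$ and $v_1$.

By Theorem~\ref{soluble}, $\Pi_L$ is cuspidal. It is unramified outside $S$. Above
$S$ its components are subquotients of unramified principal series, by
Theorem~\ref{galois}, and so have Iwahori-fixed vectors. By
Theorem~\ref{labesse}, $\Pi_L$ is the base change of some $\sigma$ with
$\sigma^U\ne0$, for a suitable choice of hyperspecial subgroups. All the
hypotheses of \S\ref{hyp} therefore hold for $\rb|_{\Gamma_L}$ and the weight
$\mathbf a_L$.

The representation $r|_{\Gamma_L}$ defines a homomorphism $R\to\Or$. By
Theorem~\ref{main} it factors through $\T$, and so is the system of eigenvalues
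of some $\sigma'$ which belongs to $\rb|_{\Gamma_L}$ and has $(\sigma')^U\neq0$. Thus
$r|_{\Gamma_L}\cong r_{\sigma'}$. By Lemma~\ref{cusp}, this representation is
automorphic of weight $\mathbf a_L$ and level prime to $\ell$.
Theorem~\ref{soluble} now shows that $r$ is automorphic of weight $\mathbf a$ and
level prime to $\ell$.
\end{proof}

\end{document}
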